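\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\PoA}{PoA}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Why does selfish routing become efficient?]
{Why does selfish routing become efficient?\\
A short proof for light and heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colini-Baldeschi, Cominetti, Mertikopoulos and Scarsini showed that the price of
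anarchy of a nonatomic routing game tends to $1$ in light and in heavy traffic,
provided that the network is tight for a regularly varying benchmark and that its
tight origin-destination pairs keep a positive share of the demand. We give a short,
self-contained proof of this theorem in its full generality. The variational
inequality of an equilibrium remains valid when edge costs are capped at a suitable
level, and this reduces the theorem to an estimate on a single edge. That estimate
holds because a convex power function lies above its tangents. No potential function,
limit game or theorem on regular variation is needed. The known rates of convergence
for polynomial costs follow from the same inequality in a few more lines.
\end{abstract}

\maketitle

\begin{flushright}
\small ``\emph{Simplify, simplify.}''\\
--- Henry David Thoreau, \emph{Walden}
\end{flushright}

\section{Introduction}
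\label{sec:intro}

A driver who takes the quickest road does not pay for the delay that this causes to
everyone else. The price of anarchy measures the resulting loss: it is the total delay
at equilibrium divided by the least total delay that a planner could achieve. In the
worst case it equals $4/3$ for affine costs, and it is unbounded for general costs
\citep{RT02}.

On a fixed network, the loss often disappears when the demand is very small or very
large. \citet*{CCMS20}, henceforth CCMS, proved this for arbitrary topologies, any
number of origin-destination (O/D) pairs, and demands whose proportions may fluctuate.
The intuition is brief. After a change of units, the relevant costs resemble monomials
of a common degree, and for such costs equilibria are optimal. The proof is much
longer, because some rescaled costs tend to $0$, others tend to $\infty$, and both
equilibria and optima have to be followed to this degenerate limit.

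This raises two questions:
\begin{enumerate}
\item[\itshape a\upshape)] Can equilibrium and optimum be compared directly, without
identifying the limit of either?
\item[\itshape b\upshape)] Can one argument give both the convergence and its speed?
\end{enumerate}

\subsection{Our contributions}

We answer both questions affirmatively with a new proof of the most general convergence
theorem of CCMS (their Theorem~6.2; we use the numbering of the arXiv version). It rests
on the following observation:
\begin{quote}
\centering\itshape
If no traveler pays more than $B$ at equilibrium,\\
the flow is still an equilibrium once all edge costs are capped at $B$.
\end{quote}
With capped costs, the gap between equilibrium and optimum is bounded by a sum of
\emph{defects}, one for each edge. We show that the defect tends to $0$ by a single
argument, whether the rescaled cost of the edge vanishes, converges or blows up. The
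proof does not distinguish light from heavy traffic. For polynomial costs, estimating
the defects gives the rates that CCMS obtain by two further proofs. The statements are
theirs; our contribution is the argument.

\subsection{Related work}

Regular variation was brought to this problem by \citet{CCS16}, for parallel networks
in heavy traffic. The general proof of CCMS uses a five-step lemma, in the style of
epi-convergence, on the values and minimizers of rescaled allocation problems. They apply
it once to the social cost and once to the potential of \citet{BMW56}, and then treat
the equilibrium cost of slow edges separately. They also invoke Karamata's
characterization theorem, the uniform convergence theorem and Karamata's integration
theorem \citep[see][]{BGT87}. We use none of these results. We do borrow their
observation that the cost of a used edge is bounded by the cost of a path that is not
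slow, and their pigeonhole lower bound for the optimum.

In heavy traffic, a second route is due to \citet{WMCX21} and \citet{WMX18}. They
rescale the game as we do, construct a limit game along a subsequence, and transfer its
efficiency back to the original sequence. By adding a decomposition of the O/D pairs,
they also cover arbitrary demand growth for regularly varying costs, an extension that
we do not reprove. \citet{WM23} show that the price of anarchy is continuous under
uniform perturbations of costs and demands. This gives asymptotic efficiency when the
rescaled costs converge uniformly. It does not directly cover slow edges, whose rescaled
costs diverge, or costs such as $\log(1+x)$ in heavy traffic, whose rescaled limit jumps
at $0$. Our proof needs no stability result for equilibria or optima.

Our method comes instead from worst-case analysis. Bounding the variational inequality
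of \citet{Smi79} edge by edge is the technique of \citet{CSS04,CSS08}. The two-parameter
form used here is known as $(\lambda,\mu)$-smoothness \citep{Har11,Rou15}, and
\citet{FILRS16} use smoothness along sequences of games with a growing number of
players. The step that we add is the cap, which makes this technique work in the
presence of slow edges. We have not found this proof of the CCMS theorem in the
literature.

\subsection{Outline of the paper}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:first} shows the idea on
two examples. The theorem is stated in Section~\ref{sec:variable} and the rates in
Section~\ref{sec:rate}. The complete proof of the theorem is
Appendix~\ref{app:convergence}; the rates are derived in Appendix~\ref{app:rate}.

\section{Model and preliminaries}
\label{sec:model}

\subsection{Network model}

Consider a finite directed multigraph with edge set $\E$ and a finite set $\I$ of O/D
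pairs. Pair $i$ has a demand $m^i\ge0$ and a finite nonempty set $\PP^i$ of admissible
paths; these sets are disjoint. We write $M=\sum_i m^i>0$ for the total inflow. A
feasible flow gives each path $p$ an amount $f_p\ge0$, with $\sum_{p\in\PP^i}f_p=m^i$
for all $i$. It puts the load $x_e=\sum_{p\ni e}f_p\in[0,M]$ on edge $e$. Each edge has
a continuous nondecreasing cost $c_e\colon[0,\infty)\to[0,\infty)$, and the cost of a
path $p$ is $\sum_{e\in p}c_e(x_e)$. These data form a routing game $\Gamma$.

\subsection{Equilibrium, optimality, and the price of anarchy}

A feasible flow is a \emph{Wardrop equilibrium} if each pair uses only its cheapest
paths. The social cost of a flow is $\sum_e x_ec_e(x_e)$, and $\Opt(\Gamma)$ is its
minimum over feasible flows. Equilibria exist and share one social cost $\Eq(\Gamma)$
\citep{BMW56}, a fact that we need only to define
\[
\PoA(\Gamma)=\Eq(\Gamma)/\Opt(\Gamma)\ge1.
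\]
By convention, $\PoA(\Gamma)=1$ when $\Opt(\Gamma)=0$.

\subsection{Regular variation and edge classification}

Let $\omega=0$ in light traffic and $\omega=\infty$ in heavy traffic. The following
notions are those of CCMS.

\begin{definition}
A function $c\colon(0,\infty)\to(0,\infty)$ is \emph{regularly varying} at $\omega$ if
\begin{equation}
\label{eq:regvar}
h(t)=\lim_{s\to\omega}\frac{c(st)}{c(s)}
\end{equation}
exists in $(0,\infty)$ for every $t>0$. It is a \emph{benchmark} if, in addition,
$\alpha_e=\lim_{s\to\omega}c_e(s)/c(s)$ exists in $[0,\infty]$ for every edge $e$.
\end{definition}

The number $\alpha_e$ is the \emph{index} of $e$. Paths and pairs have the indices
\[
\alpha_p=\max_{e\in p}\alpha_e,
\qquad
\alpha^i=\min_{p\in\PP^i}\alpha_p.
\]
An edge, path or pair is \emph{fast} if its index is $0$, \emph{slow} if its index is
$\infty$, and \emph{tight} otherwise. The network is \emph{tight} if
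$0<\max_i\alpha^i<\infty$.

\section{First results}
\label{sec:first}

\subsection{Monomials of a common degree}

For $\beta\ge0$, the convex function $t\mapsto t^{1+\beta}$ lies above its tangent at
$x$. With the convention $0^0=1$, this reads
\begin{equation}
\label{eq:tangent}
x^\beta\bigl[(1+\beta)y-\beta x\bigr]\le y^{1+\beta}
\qquad\text{for all }x,y\ge0.
\end{equation}
A classical fact, which goes back to \citet{DS69}, follows at once.

\begin{proposition}
\label{prop:monomial}
If $c_e(t)=a_et^\beta$ with $a_e\ge0$ for all $e$, then $\PoA(\Gamma)=1$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be equilibrium and optimal loads. Since the equilibrium uses only
cheapest paths, $\sum_e c_e(x_e)x_e\le\sum_e c_e(x_e)y_e$. By \eqref{eq:tangent},
\[
\Eq(\Gamma)\le\sum_e c_e(x_e)\bigl[(1+\beta)y_e-\beta x_e\bigr]
\le\sum_e y_ec_e(y_e)=\Opt(\Gamma).\qedhere
\]
\end{proof}

\subsection{A network with a slow edge}

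Take two parallel links with costs $t$ and $t^2$, and let $M\to\infty$. If loads and
costs are both measured in units of $M$, the demand is $1$ and the costs are $t$ and
$Mt^2$. To repeat the proof above with $\beta=1$, we would like
\[
Mx^2(2y-x)-My^3
\]
to be at most $o(1)$ on $[0,1]^2$. This fails: at $x=1$ and $y=3/4$ it equals $5M/64$.

However, the first link never costs more than $1$, so no traveler pays more than $1$ at
equilibrium. If we replace the factor $Mx^2$ by $\min\{Mx^2,1\}$, the expression is at
most $y(2-My^2)\le2\sqrt{2/M}$, which does tend to $0$. The same repair works in every
network.

\section{Networks with variable inflow rates}
\label{sec:variable}

Fix the graph, the paths, the costs and a benchmark $c$ at $\omega\in\{0,\infty\}$. Let
$\Gamma_n$ be the game with demands $m_n^i$, total inflow $M_n$ and relative inflows
$\lambda_n^i=m_n^i/M_n$.

\begin{theorem}[CCMS, Theorem 6.2]
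\label{thm:main}
Assume that
\begin{enumerate}
\item[\upshape(a)] $M_n\to\omega$;
\item[\upshape(b)] $\alpha^i<\infty$ for every $i\in\I$;
\item[\upshape(c)] $\liminf_{n\to\infty}\sum_{i:\,\alpha^i>0}\lambda_n^i>0$.
\end{enumerate}
Then $\lim_{n\to\infty}\PoA(\Gamma_n)=1$.
\end{theorem}

Each hypothesis has a clear role in the proof (Appendix~\ref{app:convergence}). By (a),
the rescaled costs tend to monomials of a common degree, possibly with zero or infinite
coefficients. Condition (b) supplies the cap. Condition (c), which CCMS call
\emph{salience}, keeps the rescaled optimum away from $0$.

The results of CCMS for fixed proportions, with one or several O/D pairs (their
Theorems 4.2, 4.6 and 5.1), are special cases.

\begin{corollary}
In a tight network with fixed positive relative inflows, the price of anarchy tends to
$1$ as $M\to\omega$.
\end{corollary}

\begin{proof}
No pair is slow and some pair is tight, so (b) and (c) hold along every sequence
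$M_n\to\omega$.
\end{proof}

\section{Rate of convergence}
\label{sec:rate}

Suppose now that the costs are polynomials $c_e(t)=\sum_k c_{e,k}t^k$ with
$c_{e,k}\ge0$. For $c_e\not\equiv0$, let $k_e$ be the exponent that dominates at
$\omega$: the smallest one present if $\omega=0$, and the largest if $\omega=\infty$.
Under the hypotheses of Theorem~\ref{thm:main} there is a tight edge, so the benchmark
is asymptotic to a positive multiple of its dominant monomial. We may therefore take
$c(t)=t^\beta$, where the integer $\beta$ is the common value of $k_e$ on tight edges.

\begin{theorem}[CCMS, Theorems C.1 and C.2]
\label{thm:rate}
For such costs, under the hypotheses of Theorem~\ref{thm:main},
\[
\PoA(\Gamma_n)=1+O\Bigl(\min\{M_n,1/M_n\}
+\sum_{e\text{ slow},\;k_e>0}M_n^{\beta/k_e-1}\Bigr)
\qquad\text{as }n\to\infty.
\]
\end{theorem}

In light traffic, slow edges have $k_e<\beta$, and the largest such exponent governs the
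sum. In heavy traffic they have $k_e>\beta$, and the smallest one does. For fixed
relative inflows, these are the rates in Theorems 7.2 and 7.4 of CCMS.

\section{Discussion}

Theorem~\ref{thm:main} holds for the same reason as Proposition~\ref{prop:monomial}: the
tangent inequality survives, edge by edge, up to a vanishing error. In particular, we
never have to show that equilibria or optima converge, or that they abandon the slow
edges. Paths enter only as sets of edges, so the proof applies unchanged to nonatomic
congestion games with an arbitrary finite set of resources.

\appendix

\section{Convergence of the price of anarchy}
\label{app:convergence}

We need two lemmas. The first is the variational inequality with capped costs.

\begin{lemma}
\label{lem:cap}
Let $x$ be the loads of an equilibrium of a game $\Gamma$, and let $y$ be the loads of
any feasible flow. Suppose that every pair has a path of cost at most $B$ under $x$, and
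put $\pi_e=\min\{c_e(x_e),B\}$. Then
\[
\Eq(\Gamma)=\sum_e\pi_ex_e\le\sum_e\pi_ey_e.
\]
\end{lemma}

\begin{proof}
Let $\tau^i\le B$ be the least cost under $x$ of a path in $\PP^i$. Every $p\in\PP^i$
satisfies $\sum_{e\in p}\pi_e\ge\tau^i$: either the cap leaves its cost unchanged, or one
of its edges has $\pi_e=B$. If the equilibrium uses $p$, then $p$ costs $\tau^i\le B$, so
the cap changes nothing and equality holds. Weighting by the path flows and summing gives
$\sum_e\pi_ey_e\ge\sum_i m^i\tau^i=\sum_e\pi_ex_e$, and the middle term is $\Eq(\Gamma)$.
\end{proof}

The second lemma concerns one edge. Given $\beta\ge0$ and $B>0$, define the
\emph{defect} of a function $g\colon[0,\infty)\to[0,\infty)$ by
\begin{equation}
\label{eq:defect}
\Delta(g)=\sup_{x,y\in[0,1]}
\Bigl\{\min\{g(x),B\}\,\bigl[(1+\beta)y-\beta x\bigr]-y\,g(y)\Bigr\}.
\end{equation}
Taking $x=y=0$ shows that $\Delta(g)\ge0$.

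\begin{lemma}
\label{lem:edge}
Let $g_n\colon[0,\infty)\to[0,\infty)$ be nondecreasing and let $\alpha\in[0,\infty]$. If
$g_n(t)\to\alpha t^\beta$ for every $t>0$, then $\Delta(g_n)\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and, along a subsequence, points $x_n,y_n\in[0,1]$ with
\[
\pi_n\bigl[(1+\beta)y_n-\beta x_n\bigr]\ge y_ng_n(y_n)+\eps,
\qquad\text{where }\pi_n=\min\{g_n(x_n),B\}.
\]
We may assume that the bounded sequence $(x_n,y_n,\pi_n)$ converges to some $(x,y,\pi)$.
Put $w=(1+\beta)y-\beta x$. Then $\pi w\ge\eps$, so $w>0$ and hence $y>0$. Take $u>x$ and
$0<v<y$. For large $n$, monotonicity gives $\pi_n\le g_n(u)$ and $g_n(y_n)\ge g_n(v)$, so
\[
\alpha u^\beta w\ \ge\ \pi w\ \ge\ \alpha v^\beta y+\eps.
\]
Since $\pi w$ is finite, so is $\alpha$. Letting $u\downarrow x$ and $v\uparrow y$ gives
$\alpha x^\beta w\ge\alpha y^{1+\beta}+\eps$, which contradicts the tangent inequality
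\eqref{eq:tangent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Change of units.}
Measure flows in units of $M_n$ and costs in units of $c(M_n)$. This does not change the
price of anarchy. The demands become $\lambda_n^i$, all loads lie in $[0,1]$, and the
cost of edge $e$ becomes $g_{e,n}(t)=c_e(M_nt)/c(M_n)$. Write $\Eq_n$ and $\Opt_n$ for
the equilibrium and optimal costs in these units. By (a), for every $t>0$,
\[
g_{e,n}(t)=\frac{c_e(M_nt)}{c(M_nt)}\cdot\frac{c(M_nt)}{c(M_n)}
\longrightarrow\alpha_eh(t).
\]
By (b) and (c), some pair is tight, and hence so is some edge. Thus $h$ is
nondecreasing. Also $h(tt')=h(t)h(t')$ by \eqref{eq:regvar}. The function
$r\mapsto\log h(\exp r)$ is therefore additive and nondecreasing, so it is linear (on the
rationals by additivity, and everywhere by monotonicity). Hence $h(t)=t^\beta$ for some
$\beta\ge0$.

\smallskip
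\emph{Step 2: $\Eq_n-\Opt_n\to0$.}
Let $B=1+\sum_{e:\,\alpha_e<\infty}\alpha_e$. By (b), every pair has a path without slow
edges. Under any feasible flow, this path costs at most
$\sum_{e:\,\alpha_e<\infty}g_{e,n}(1)$, which is less than $B$ for large $n$. For such
$n$, let $x$ and $y$ be equilibrium and optimal loads, and put
$\pi_e=\min\{g_{e,n}(x_e),B\}$. Lemma~\ref{lem:cap} and the definition \eqref{eq:defect}
give
\begin{equation}
\label{eq:gap}
\Eq_n\le\sum_e\pi_e\bigl[(1+\beta)y_e-\beta x_e\bigr]
\le\Opt_n+\sum_e\Delta(g_{e,n}).
\end{equation}
The last sum tends to $0$ by Lemma~\ref{lem:edge}.

\smallskip
\emph{Step 3: $\liminf_n\Opt_n>0$.}
By (c), there is a $\delta>0$ such that the tight pairs have total demand at least
$\delta|\E|$ for large $n$. Each of their paths contains an edge with $\alpha_e>0$, so
every feasible flow puts a load of at least $\delta$ on some such edge. Consequently,
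\[
\Opt_n\ \ge\ \delta\min_{e:\,\alpha_e>0}g_{e,n}(\delta)
\ \longrightarrow\ \delta^{1+\beta}\min_{e:\,\alpha_e>0}\alpha_e\ >\ 0.
\]
Dividing \eqref{eq:gap} by $\Opt_n$ shows that $\PoA(\Gamma_n)\to1$.
\end{proof}

\section{Speed of convergence}
\label{app:rate}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By \eqref{eq:gap} and Step 3, we have
$\PoA(\Gamma_n)=1+O\bigl(\sum_e\Delta(g_{e,n})\bigr)$. Fix an edge $e$, and write $M=M_n$,
$\eta=\min\{M,1/M\}$ and
\[
g(t)=g_{e,n}(t)=\sum_k c_{e,k}M^{k-\beta}t^k.
\]

Suppose that $e$ is not slow. Then $\alpha_e=c_{e,\beta}$, and for large $n$ every other
exponent $k$ present in $c_e$ satisfies $M^{k-\beta}\le\eta$. Hence
$\alpha_et^\beta\le g(t)\le\alpha_et^\beta+c_e(1)\eta$ on $[0,1]$. Put
$w=(1+\beta)y-\beta x\le1+\beta$. The expression in \eqref{eq:defect} is nonpositive if
$w\le0$. If $w>0$, then by \eqref{eq:tangent} it is at most
\[
\bigl(\alpha_ex^\beta+c_e(1)\eta\bigr)w-\alpha_ey^{1+\beta}\le(1+\beta)c_e(1)\eta.
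\]
So $\Delta(g)=O(\eta)$.

Suppose that $e$ is slow, and let $k=k_e$, so that $M^{k-\beta}\to\infty$. The expression
in \eqref{eq:defect} is at most
\[
y\bigl[(1+\beta)B-c_{e,k}M^{k-\beta}y^k\bigr].
\]
If $k=0$, this is nonpositive for large $n$, and $\Delta(g)=0$. If $k>0$, it is at most
$(1+\beta)By$, and it is positive only when
$y<\bigl((1+\beta)B/c_{e,k}\bigr)^{1/k}M^{\beta/k-1}$. So
$\Delta(g)=O(M^{\beta/k-1})$. Summing over the edges completes the proof.
\end{proof}

\end{document}
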